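\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Dopt}{\mathfrak{D}^*}
\newcommand{\Dlin}{\mathfrak{D}_{\rm lin}}
\newcommand{\Dcut}{\mathfrak{D}_{\rm cut}}
\allowdisplaybreaks

\title{On the Generic Capacity of Vector Linear Computation over a Noiseless
Quantum Multiple Access Channel with Any Number of Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear computation over a quantum multiple access channel (LC-QMAC), $K$
entangled transmitters send quantum systems to a receiver who must recover an
$\F_d$-linear function of their data. Yao and Jafar found the optimal cost region
for $K=3$, showed that linearly precoded $N$-sum boxes attain it, and asked what
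happens for more transmitters. We determine the region for every $K$, for all
dimensions of the data and the demand, and for all but a vanishing fraction of the
functions as $d\to\infty$. It is the cut-set region. For $K=4$ the characterization
is exact at finite $d$ and linear precoding suffices. For $K\geq5$ it holds up to an
explicit gap that vanishes with $d$, by a zero-error scheme that uses interference
alignment to remove the self-orthogonality constraint. We also prove that linearly
precoded $N$-sum boxes are strictly suboptimal for every $K\geq5$, even over prime
fields and with unlimited batch size. The optimality part of the three-transmitter
theorem therefore does not extend to all $K$.
\end{abstract}

\section{Introduction}
Entanglement among transmitters can halve the cost of delivering a function of their
classical data, even when the receiver holds none of that entanglement. The effect
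underlies quantum private information retrieval \cite{SH}, and its limits are known
when the function is a sum \cite{YJsum}. The LC-QMAC problem asks for these limits
when Alice$_k$, $k\in[K]$, holds a vector $W_k$ over $\F_d$ and Bob wants
${\bm V}_1W_1+\cdots+{\bm V}_KW_K$. Yao and Jafar \cite{YJ} solved it for $K=3$,
using a decomposition of three subspaces into finitely many types. No finite list of
types exists for $K\geq4$, and they left that range open.

\subsection{Background: $N$-sum Boxes with Linear Precoding}
An $N$-sum box \cite{Box} delivers ${\bm M}_x{\bm x}+{\bm M}_z{\bm z}$ at a cost of
$N$ qudits, where the owner of the $i^{th}$ qudit chooses $(x_i,z_i)$. Its transfer
matrix must satisfy the strong self-orthogonality (SSO) condition
${\bm M}_x{\bm M}_z^\top={\bm M}_z{\bm M}_x^\top$. The schemes of \cite{YJ} feed such
boxes with $\F_d$-linear functions of a batch of data. We call all schemes of this
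kind \emph{linear}.

Two later works give linear schemes for general $K$. If ${\bm V}_k$ has $m_k$
columns, Hu, Nomeir, Aytekin, Shi, Ulukus and Guha \cite{Hu} achieve the total cost
\begin{equation}\label{eq:hu}
\frac12\Big(\sum_k m_k+\min_{{\bm P}_k\text{ invertible}}
\rk\sum_k{\bm V}_k{\bm P}_k{\bm V}_k^\top\Big).
\end{equation}
Meng and Ramamoorthy \cite{MR} give precoding schemes that improve on
\eqref{eq:hu} for some functions, prove optimality in a restricted regime, and show
that computing two functions jointly can be cheaper than computing them separately.
To our knowledge, it has remained unknown what a typical function costs when
$K\geq4$, and whether linear schemes are always optimal.

\subsection{Motivating Examples}
\subsubsection{Toy Example 1}
Four transmitters hold one symbol each, and the demand has the matrix
\begin{equation}\label{eq:R}
{\bm R}_\lambda=\begin{bmatrix}1&0&1&1\\0&1&1&\lambda\end{bmatrix},
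\qquad\lambda\notin\{0,1\}.
\end{equation}
The invertible matrix
${\bm P}_\lambda=\operatorname{diag}(\lambda-1,\lambda-\lambda^2,-\lambda,1)$
satisfies ${\bm R}_\lambda{\bm P}_\lambda{\bm R}_\lambda^\top={\bm 0}$. By
\eqref{eq:hu}, a total cost of $2$ qudits is achievable, and this meets the Holevo
bound. We will see that this behavior is typical for four transmitters in all
dimensions.

\subsubsection{Toy Example 2}
Let $d$ be odd and $\alpha\in\F_d\setminus\{0\}$. Alice$_k$, $k\in[5]$, holds
$(A_k,B_k)$, and Bob wants
\begin{equation}\label{eq:five}
F_{5,\alpha}=\begin{bmatrix}
A_1+A_3+A_4+A_5\\ A_2+A_3-A_4+\alpha A_5\\
B_3-B_1-B_2\\ B_4-B_1+B_2\\ B_5-B_1+\alpha B_2
\end{bmatrix}.
\end{equation}
With $-\alpha$ in the last row, this would be a $5$-sum box. As written, it costs
every linear scheme at least $5+1/6$ qudits (Theorem~\ref{thm:lin}). Now suppose
$\alpha^2=-1$, and represent each symbol by a small Gaussian integer, with
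$\sqrt{-1}$ in the role of $\alpha$. Multiplication by $\sqrt{-1}$ acts on real and
imaginary parts through a matrix whose transpose is its negative. This corrects the
sign, and the cost drops to $5+O(1/\log d)$ (Theorem~\ref{thm:gap}).

\subsubsection{Toy Example 3}
Keep five transmitters with two symbols each, but draw the $5\times10$ demand matrix
at random. Linear schemes then typically need at least $5+5/51$ qudits, and the
coefficients offer no special relation such as $\alpha^2=-1$. Nevertheless, the
optimal cost tends to $5$ as $d$ grows (Theorem~\ref{thm:all}). The scheme replaces
the coefficients by formal variables and each data symbol by a polynomial in those
variables.

\subsection{Overview of Contribution}
\subsubsection{Key Questions}
Three questions are raised in \cite{YJ}. What is the optimal cost region beyond three
transmitters? Is the SSO condition a fundamental limitation? Do $N$-sum box schemes
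remain optimal for all $K$?

\subsubsection{Summary of Results}
\begin{enumerate}
\item For $K=4$ and all but an $O(1/d)$ fraction of the functions, the optimal region
equals the cut-set region, and linear schemes attain it (Theorem~\ref{thm:four}).
\item For every $K$ and all but a vanishing fraction of the functions, the optimal
region is within $o(1)$ of the cut-set region as $d\to\infty$ through arbitrary prime
powers (Theorem~\ref{thm:all}). Thus the SSO condition imposes no asymptotic cost on
a generic function.
\item For every $K\geq5$ there are explicit functions, including ones over prime
fields, for which all linear schemes are strictly suboptimal (Theorems~\ref{thm:lin}
and~\ref{thm:gap}). Five is the smallest number of transmitters at which this can
happen for generic functions.
\end{enumerate}
Unlike the $K=3$ theorem of \cite{YJ}, our capacity theorems exclude a small set of
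functions. Some exclusion is necessary, since the cut-set bounds are not always tight
even for $K=3$. Also, the quantum part of our schemes is still an $N$-sum box. What
item 3 rules out is the restriction to linear precoding over the data field.

Several ingredients come from earlier work. Signaling along monomials in the
coefficients is due to Cadambe and Jafar \cite{CJ}. Its integer version is due to
Motahari et al.\ \cite{Mot}, and was applied to computation by Niesen and Whiting
\cite{NW}. Finite field versions appear in \cite{KJ} and in the study of generic
computation broadcast \cite{YJgen}. For classical distributed linear computation, Sun
studies generic capacity \cite{Sun2} and shows that codes over the prime subfield can
beat codes over the data field \cite{Sun1}. Toy Example 2 combines the Hermitian
construction of quantum codes \cite{CRSS} with the Gaussian integer model of a prime
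field \cite{Huber}. The equation ${\bm V}{\bm P}{\bm V}^\top={\bm 0}$ is the classical
notion of self-association \cite{EP}, and the blocks in Appendix~\ref{app:witness} are
suggested by the classification of four subspaces \cite{GP}. The main new step is to
run one box over formal variables and to evaluate its $X$ and $Z$ outputs at two
\emph{different} points.

\medskip\noindent{\it Notation:} We write $[K]=\{1,\dots,K\}$ and
$\Delta_{[K]}=\sum_k\Delta_k$. Logarithms without a subscript have base $2$. The
all-ones vector is ${\bm 1}$, the $i^{th}$ unit vector is ${\bm e}_i$, and $\circ$ is
the entrywise product. The radical of an alternating form on a space is the set of
vectors orthogonal to that whole space.

\section{Problem Formulation}
\subsection{LC-QMAC}
We use the model of \cite{YJ}. Fix $m\geq1$ and $1\leq m_k\leq m$ for $k\in[K]$.
Alice$_k$ holds $W_k\in\F_d^{m_k}$, and Bob wants $F=\sum_k{\bm V}_kW_k$, where
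${\bm V}_k\in\F_d^{m\times m_k}$. Put
\[
{\bm V}=[{\bm V}_1,\dots,{\bm V}_K],\qquad n=\sum_km_k,\qquad r=\min\{m,n\}.
\]
In statements about generic functions, probabilities refer to a uniformly drawn
${\bm V}\in\F_d^{m\times n}$. Once drawn, ${\bm V}$ is fixed and known to all parties.

\subsection{Coding Schemes for LC-QMAC}
A scheme handles a batch of $L$ instances. The Alices start with an arbitrary joint
state that does not depend on the data. Each applies to her share a quantum channel
selected by her $L$ data vectors, and sends its output, of dimension $\delta_k$, to
Bob. Bob measures the received systems and must obtain all $L$ values of $F$ with
certainty, for every realization of the data.

A scheme is \emph{linear} if it consists of an $N$-sum box over $\F_d$ in which
Alice$_k$ owns $N_k$ qudits, and her $2N_k$ inputs are $\F_d$-linear functions of her
$m_kL$ data symbols. Bob may process the output in any way. Parallel boxes form one
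box with a block diagonal transfer matrix, and sending a classical dit is a $1$-sum
box. So this class includes time-sharing and all protocols of \cite{YJ,Hu}.

\subsection{Optimal Cost Region}
The cost tuple of a scheme has entries $\Delta_k=(\log_d\delta_k)/L$. Let $\Dopt$ be
the closure of the set of cost tuples of all schemes, and $\Dlin\subseteq\Dopt$ the
corresponding closure for linear schemes. Both are convex by time-sharing, and both
are closed under increasing any coordinate. The \emph{cut-set region} is
\[
\Dcut=\big\{{\bm\Delta}\in\mathbb R^K:\ 2\Delta_k\geq m_k\ \ \forall k\in[K],\quad
\Delta_{[K]}\geq r\big\}.
\]

\section{Preliminaries}
\subsection{$N$-sum box}
\begin{lemma}[\cite{Box}]\label{lem:box}
Let ${\bm M}=[{\bm M}_x,{\bm M}_z]\in\F_q^{N\times2N}$ have rank $N$ and satisfy the
SSO condition. There is a state of $N$ systems of dimension $q$ such that, after the
Pauli operator ${\sf X}(x_i){\sf Z}(z_i)$ is applied to the $i^{th}$ system for each
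$i$, a fixed joint measurement returns ${\bm M}_x{\bm x}+{\bm M}_z{\bm z}$ with
certainty.
\end{lemma}
For achievability we need only the familiar Calderbank--Shor--Steane case.
\begin{lemma}\label{lem:css}
If ${\bm G},{\bm H}$ are matrices over $\F_q$ with $N$ columns and
${\bm G}{\bm H}^\top={\bm 0}$, then some $N$-sum box delivers
$({\bm G}{\bm x},{\bm H}{\bm z})$.
\end{lemma}
\begin{proof}
Let the rows of ${\bm G}_0$ be a basis of the row space of ${\bm G}$, and the rows of
${\bm H}_0$ a basis of its orthogonal complement. The block diagonal matrix
${\bm M}=\operatorname{diag}({\bm G}_0,{\bm H}_0)$ satisfies the hypotheses of
Lemma~\ref{lem:box}, and its output determines $({\bm G}{\bm x},{\bm H}{\bm z})$.
\end{proof}

\subsection{Zeros of polynomials}
By the Schwartz--Zippel lemma \cite{Sch}, a nonzero polynomial over $\F_d$ of total
degree $D$ vanishes at a uniform point with probability at most $D/d$. In particular,
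a uniform matrix of fixed size has full rank with probability $1-O(1/d)$.

\section{Results}
Throughout this section, $c$ denotes a constant that depends only on
$(m,m_1,\dots,m_K)$.

\subsection{Converse bounds}
\begin{theorem}[Communication bounds {\cite[Theorem 1]{YJ}}]\label{thm:cut}
Every ${\bm\Delta}\in\Dopt$ satisfies $2\Delta_k\geq\rk({\bm V}_k)$ for all $k$, and
$\Delta_{[K]}\geq\rk({\bm V})$.
\end{theorem}
Hence $\Dopt\subseteq\Dcut$ with probability at least $1-c/d$. Linear schemes obey
further bounds. To state them, extend \eqref{eq:five} to a function $F_{K,\alpha}$ for
each $K\geq5$. For $6\leq k\leq K$, give Alice$_1$ a new symbol $D_k$, give Alice$_k$
a symbol $D_k'$, and append $D_k+D_k'$ to the demand. This function has $m=K$ and
$n=2K$, so Theorem~\ref{thm:cut} gives $\Delta_{[K]}\geq K$.

\begin{theorem}[Bounds for linear schemes]\label{thm:lin}\leavevmode
\begin{enumerate}
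\item[(a)] Let $K\geq5$, $d$ odd and $\alpha\neq0$. For $F_{K,\alpha}$, every
${\bm\Delta}\in\Dlin$ satisfies $\Delta_{[K]}\geq K+1/6$.
\item[(b)] Let $K=m=5$ and $m_1=\cdots=m_5=2$. With probability at least $1-c/d$,
every ${\bm\Delta}\in\Dlin$ satisfies $\Delta_{[5]}\geq5+5/51$.
\end{enumerate}
\end{theorem}

\subsection{Capacity for $K=4$}
\begin{theorem}\label{thm:four}
Let $K\leq4$. With probability at least $1-c/d$, we have $\Dopt=\Dlin=\Dcut$.
\end{theorem}
For $K\leq3$ this also follows from \cite{YJ}.

\subsection{Capacity for arbitrary $K$}
Our main result is the following.
\begin{theorem}\label{thm:all}
Let $K$ be arbitrary and let $d$ be any prime power. Put
\[
s=r\max\{r,n-r\},\qquad \eta=(\log d)^{-1/(s+1)}.
\]
With probability at least $1-c\,d^{-\eta}$,
\[
\Dcut+c\eta{\bm 1}\ \subseteq\ \Dopt\ \subseteq\ \Dcut .
\]
\end{theorem}
Both $\eta$ and $d^{-\eta}=2^{-(\log d)^{s/(s+1)}}$ tend to zero as $d\to\infty$.

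\begin{remark}
The optimal total cost therefore converges in probability to $\max\{n/2,r\}$. The
classical cost is $n$ \cite[Proposition 1]{MR}. So a generic function with $n\geq2m$
enjoys the full superdense coding factor of two, and for $n\leq2m$ it meets the Holevo
bound, in both cases asymptotically.
\end{remark}

\subsection{Suboptimality of linear schemes}
By Theorems~\ref{thm:lin}(b) and~\ref{thm:all}, $\Dlin\neq\Dopt$ for almost all
functions in Toy Example 3 when $d$ is large. Thus Theorem~\ref{thm:four} fails at
$K=5$. The next theorem gives explicit instances for every $K\geq 5$.
\begin{theorem}\label{thm:gap}
Let $K\geq5$ and $\alpha^2=-1$ in $\F_d$. The function $F_{K,\alpha}$ can be computed
at total cost
\begin{enumerate}
\item[(a)] exactly $K$, if $d=q^2$ for a prime $q\equiv3\pmod4$;
\item[(b)] at most $K+35/\log d$, if $d\equiv1\pmod4$ is prime.
\end{enumerate}
Consequently $\Dlin\neq\Dopt$ for $d=9$, and for every prime $d\equiv1\pmod4$ with
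$d>2^{210}$.
\end{theorem}
The proof is in Appendix~\ref{app:gap}. The scheme in (a) is linear over a subfield.
In (b) there is no proper subfield, and the encoding is nonlinear.

\section{Proof of Converse Bounds}
Both parts of Theorem~\ref{thm:lin} concern functions with $n=2m$,
$\rk({\bm V})=m$ and $\rk({\bm V}_k)=m_k$; in part (b) these ranks hold with
probability $1-O(1/d)$. Fix a linear scheme for such a function, with batch size $L$
and transfer matrix ${\bm M}$.

Let $E_k:\F_d^{m_k}\otimes\F_d^L\to\F_d^{2N_k}$ be the encoder of Alice$_k$, and let
$E=\bigoplus_kE_k$. Each $E_k$ is injective because ${\bm V}_k$ is. Define
\begin{equation}\label{eq:excess}
\epsilon_k=2N_k-m_kL\geq0,\qquad\epsilon=\sum_k\epsilon_k,\qquad\text{so that}\quad
\Delta_{[K]}=m+\frac{\epsilon}{2L}.
\end{equation}
The input space of the box carries the nondegenerate alternating form
$\langle({\bm x},{\bm z}),({\bm x}',{\bm z}')\rangle
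={\bm x}^\top{\bm z}'-{\bm z}^\top{\bm x}'$. Put
\[
\Omega_k(w,w')=\langle E_kw,E_kw'\rangle,\qquad\Omega=\bigoplus_k\Omega_k,\qquad
\mathcal N=(\ker{\bm V})\otimes\F_d^L.
\]

\begin{lemma}\label{lem:rad}
The radical of $\Omega_k$ has dimension at most $\epsilon_k$. The radical $\mathcal R$
of the restriction of $\Omega$ to $\mathcal N$ has codimension at most $\epsilon$ in
$\mathcal N$.
\end{lemma}
\begin{proof}
The image of $E_k$ has codimension $\epsilon_k$ in $\F_d^{2N_k}$, so its orthogonal
complement has dimension $\epsilon_k$. This proves the first claim.

By the SSO condition and a dimension count,
$\ker{\bm M}=\{({\bm M}_z^\top{\bm u},-{\bm M}_x^\top{\bm u}):{\bm u}\in\F_d^N\}$, and
$\langle\cdot,\cdot\rangle$ vanishes on this space. Hence $\Omega$ vanishes on
$\mathcal I=\ker({\bm M}E)$. Data in $\mathcal I$ produce the same output as zero data,
so correctness forces $\mathcal I\subseteq\mathcal N$. Since $\dim\mathcal N=mL$ and
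$\dim\mathcal I\geq2mL-N$, the codimension of $\mathcal I$ in $\mathcal N$ is at most
$N-mL=\epsilon/2$. A vector of $\mathcal I$ lies in $\mathcal R$ as soon as it is
orthogonal to a complement of $\mathcal I$ in $\mathcal N$. This imposes at most
$\epsilon/2$ further linear conditions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}(a)}
For ${\bm a}\in\F_d^5$ and $\xi\in\F_d^L$, let ${\bm a}^A\otimes\xi$ be the data batch
with $A_k=a_k\xi$ for $k\in[5]$ and all other streams zero. Define
${\bm b}^B\otimes\xi$ likewise. Substitution in \eqref{eq:five} shows that
${\bm a}_i^A\otimes\xi$ and ${\bm b}_j^B\otimes\xi$ lie in $\mathcal N$ for
\begin{gather*}
{\bm a}_1=(0,\alpha-1,1,0,-1),\quad{\bm a}_2=(\alpha-1,0,-\alpha,0,1),\quad
{\bm a}_3=(-1-\alpha,0,0,\alpha,1),\\
{\bm b}_1=(1,0,1,1,1),\quad{\bm b}_2=(0,1,1,-1,-\alpha).
\end{gather*}
These vectors satisfy ${\bm a}_1\circ{\bm a}_3=-{\bm e}_5$ and
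$\alpha\,{\bm a}_1\circ{\bm b}_1+{\bm a}_2\circ{\bm b}_2=-2\alpha{\bm e}_5$. Write the
data of Alice$_5$ as $(A_5,B_5)$. As $\Omega$ is the direct sum of the $\Omega_k$, for
all $\xi,\zeta\in\F_d^L$ we get
\begin{align}
\Omega({\bm a}_1^A\otimes\xi,{\bm a}_3^A\otimes\zeta)
&=-\Omega_5\big((\xi,0),(\zeta,0)\big),\label{eq:AA}\\
\alpha\,\Omega({\bm a}_1^A\otimes\xi,{\bm b}_1^B\otimes\zeta)
+\Omega({\bm a}_2^A\otimes\xi,{\bm b}_2^B\otimes\zeta)
&=-2\alpha\,\Omega_5\big((\xi,0),(0,\zeta)\big).\label{eq:AB}
\end{align}
Let $\mathcal X$ consist of those $\xi$ for which both ${\bm a}_1^A\otimes\xi$ and
${\bm a}_2^A\otimes\xi$ lie in $\mathcal R$. By Lemma~\ref{lem:rad},
$\dim\mathcal X\geq L-2\epsilon$. For $\xi\in\mathcal X$ the left sides of
\eqref{eq:AA} and \eqref{eq:AB} vanish. Since $2\alpha\neq0$, the vector $(\xi,0)$ is
then in the radical of $\Omega_5$. Therefore
$L-2\epsilon\leq\epsilon_5\leq\epsilon$, so $\epsilon\geq L/3$, and \eqref{eq:excess}
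gives $\Delta_{[K]}\geq K+1/6$.\qed

\subsection{Proof of Theorem \ref{thm:lin}(b)}
Let the rows of ${\bm H}=[{\bm H}_1,\dots,{\bm H}_5]$, with
${\bm H}_k\in\F_d^{5\times2}$, be a basis of $\ker{\bm V}$. We first show that with
probability $1-O(1/d)$ the map
\begin{equation}\label{eq:inj}
({\bm P}_1,\dots,{\bm P}_5)\longmapsto\sum_k{\bm H}_k{\bm P}_k{\bm H}_k^\top,
\qquad{\bm P}_k\in\F_d^{2\times2},
\end{equation}
is injective. Injectivity depends only on the row space of ${\bm H}$. Given full rank,
the kernel of a uniform ${\bm V}$ and the row space of a uniform ${\bm H}$ have the
same distribution. The maximal minors of \eqref{eq:inj} have degree $40$ in the
entries of ${\bm H}$. So it suffices to exhibit one ${\bm H}$ for which the map is
injective, and we may assume $d>11$.

Pick $\gamma\neq0$ with $\gamma^{10}\neq1$. With indices modulo $5$, take
${\bm H}_k=[{\bm e}_k,\ {\bm e}_{k+1}+\gamma{\bm e}_{k-1}]$. Suppose that the matrices
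${\bm P}_k=\left[\begin{smallmatrix}p_k&u_k\\v_k&w_k\end{smallmatrix}\right]$ are
mapped to zero. Entry $(k+1,k-1)$ gives $w_k=0$, and then entry $(k,k)$ gives $p_k=0$.
Entries $(k,k+1)$ and $(k,k-1)$ give $u_k+\gamma v_{k+1}=0$ and
$\gamma u_k+v_{k-1}=0$. Thus $v_{k-1}=\gamma^2v_{k+1}$ for all $k$, whence
$v_k=\gamma^{10}v_k$. So $v_k=u_k=0$, as required.

Now assume \eqref{eq:inj} is injective. Let $\mathcal X$ consist of those $\xi$ for
which ${\bm h}\otimes\xi\in\mathcal R$ for all five rows ${\bm h}$ of ${\bm H}$. Then
$\dim\mathcal X\geq L-5\epsilon$. For $\xi\in\mathcal X$ and any $\zeta$, the matrices
with entries $({\bm P}_k)_{ij}=\Omega_k({\bm e}_i\otimes\xi,{\bm e}_j\otimes\zeta)$ lie
in the kernel of \eqref{eq:inj}, so they vanish. Hence $\F_d^2\otimes\mathcal X$ is
contained in the radical of every $\Omega_k$, and $\epsilon_k\geq2(L-5\epsilon)$.
Summing over $k$ gives $51\epsilon\geq10L$, and \eqref{eq:excess} completes the
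proof.\qed

\begin{remark}
Both bounds also hold for boxes over extension fields of $\F_d$ with $\F_d$-linear
precoding. One composes $\langle\cdot,\cdot\rangle$ with the trace to $\F_d$ and counts
dimensions over $\F_d$.
\end{remark}

\section{Proof of Theorems \ref{thm:four} and \ref{thm:all}: Achievability}
The outer bounds follow from Theorem~\ref{thm:cut}, so only the inner bounds remain.

\subsection{Standard form of the linear function}\label{sec:std}
With probability $1-O(1/d)$, the first $r$ rows of ${\bm V}$ span its row space, and it
is enough to compute those rows. Put $\tilde n=\max\{n,2r\}$. Fix $j\in[K]$, and set
\[
\tilde m_j=m_j+\tilde n-n,\qquad\tilde m_k=m_k\quad(k\neq j).
\]
The tuple $(\tilde m_k/2)_{k\in[K]}$ is a corner of $\Dcut$. Every point of $\Dcut$
dominates a convex combination of the corners obtained for $j\in[K]$. By time-sharing
and a union bound, we may treat one corner at a time.

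Append $\tilde n-n$ independent uniform columns to the block of Alice$_j$, and let her
set the corresponding inputs to zero. This produces a uniform matrix
\[
\tilde{\bm V}=[\tilde{\bm V}_1,\dots,\tilde{\bm V}_K]\in\F_d^{r\times\tilde n},
\qquad\tilde n\geq2r,
\]
whose $k^{th}$ block has $\tilde m_k$ columns. Any scheme for $\tilde{\bm V}$ is a
scheme for ${\bm V}$. The probability that ${\bm V}$ has no successful padding is at
most the failure probability over ${\bm V}$ and the padding together. It therefore
suffices to compute two instances of $\tilde{\bm V}$ at a cost of one qudit per column
for Theorem~\ref{thm:four}, and of $1+O(\eta)$ qudits per column for
Theorem~\ref{thm:all}.

\subsection{Four transmitters}
Let $K=4$, allowing $\tilde m_k=0$ to cover smaller $K$. Let $\mathcal S_u$ be the
space of symmetric $u\times u$ matrices over $\F_d$. Consider the linear map
\[
\Phi_{\tilde{\bm V}}:\bigoplus_k\mathcal S_{\tilde m_k}\to\mathcal S_r,\qquad
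({\bm P}_k)_k\mapsto\sum_k\tilde{\bm V}_k{\bm P}_k\tilde{\bm V}_k^\top.
\]
\begin{lemma}\label{lem:wit}
If $\tilde n\geq2r$ and $d\geq r+2$, there is ${\bm V}^0\in\F_d^{r\times\tilde n}$ such
that $\Phi_{{\bm V}^0}$ is surjective and its kernel contains a tuple ${\bm P}^0$ of
invertible matrices.
\end{lemma}
The proof is in Appendix~\ref{app:witness}. Smaller $d$ are absorbed in the constant
$c$. View $\Phi_{\tilde{\bm V}}$ as a matrix with $D=r(r+1)/2$ rows, whose entries are
quadratic polynomials in $\tilde{\bm V}$. Choose a set $I$ of $D$ columns such that the
submatrix $\Phi_I$ is invertible at ${\bm V}^0$. Define a tuple ${\bm P}(\tilde{\bm V})$
through its coordinates outside and inside $I$:
\[
{\bm P}_{I^c}=\det(\Phi_I)\,{\bm P}^0_{I^c},\qquad
{\bm P}_I=-\operatorname{adj}(\Phi_I)\,\Phi_{I^c}\,{\bm P}^0_{I^c}.
\]
This tuple always lies in $\ker\Phi_{\tilde{\bm V}}$, its entries have degree at most
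$2D$, and at ${\bm V}^0$ it is a nonzero multiple of ${\bm P}^0$. So
$\prod_k\det{\bm P}_k(\tilde{\bm V})$ is a nonzero polynomial of degree at most
$2D\tilde n$. With probability at least $1-2D\tilde n/d$, we thus obtain an invertible
symmetric ${\bm P}=\operatorname{diag}({\bm P}_k)$ with
$\tilde{\bm V}{\bm P}\tilde{\bm V}^\top={\bm 0}$.

We finish as in \cite{Hu}. Apply Lemma~\ref{lem:css} with ${\bm G}=\tilde{\bm V}$ and
${\bm H}=\tilde{\bm V}{\bm P}$. For two data instances $W,W'$, the Alices enter
${\bm x}=W$ and ${\bm z}={\bm P}^{-1}W'$, which they can form locally. Bob obtains
$\tilde{\bm V}W$ and $\tilde{\bm V}W'$ for one qudit per column. This proves
Theorem~\ref{thm:four}.\qed

\subsection{Building block protocol for any number of transmitters}
Consider $a+b$ transmitters. The first $a$ hold pairs $(x_i,x_i')\in\F_d^2$, and the
other $b$ hold pairs $(y_j,y_j')\in\F_d^2$. By Lemma~\ref{lem:css}, one qudit from each
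delivers ${\bm x}+{\bm C}{\bm y}$ and ${\bm y}'-{\bm C}^\top{\bm x}'$, for any
${\bm C}\in\F_d^{a\times b}$. The next lemma allows the two occurrences of ${\bm C}$ to
be unrelated matrices, at almost no extra cost.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $a,b\geq1$, $s=ab$ and $\eta=(\log d)^{-1/(s+1)}$. There is a set
$\mathcal G\subseteq\F_d^{a\times b}$ of density at least $1-d^{-\eta}$ such that, for
all ${\bm C},{\bm C}'\in\mathcal G$, the vectors
\[
{\bm x}+{\bm C}{\bm y}\qquad\text{and}\qquad{\bm y}'-{\bm C}'^\top{\bm x}'
\]
can be delivered with zero error at a cost of $1+O(\eta)$ qudits per transmitter. The
implied constant depends only on $a$ and $b$.
\end{lemma}

\begin{proof}
{\bf Step 1: Parameters.} Write $d=p^\nu$ with $p$ prime, and note that $\eta\leq1$. We
choose a degree bound $t$, a coefficient bound $h$ and a prime $q$.
\begin{enumerate}
\item[(i)] If $\nu\geq\eta^{-s}$, let $t=\lceil\nu^{1/s}\rceil$ and $h=q=p$. Then
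\[
(t+1)^s\log_dq=(t+1)^s/\nu\leq(1+2\eta)^s.
\]
\item[(ii)] If $\nu<\eta^{-s}$, let $t=\lceil1/\eta\rceil$ and
$h=\lceil d^{1/t^s}\rceil$. Here $h\leq p$ because $t^s>\nu$. By Bertrand's postulate,
choose a prime $q$ with $(a+b)h<q\leq2(a+b)h$. Using $h\leq2d^{1/t^s}$,
$t+1\leq3/\eta$ and $1/\log d=\eta^{s+1}$, we get
\[
(t+1)^s\log_dq\leq(1+\eta)^s+3^s\eta\log\big(4(a+b)\big).
\]
\end{enumerate}
In both cases,
\begin{equation}\label{eq:par}
h\leq p,\qquad h^{t^s}\geq d,\qquad t\leq2\log d,\qquad
(t+1)^s\log_dq\leq1+O(\eta).
\end{equation}

{\bf Step 2: Representing symbols by polynomials.} Introduce $s$ variables $T_{ij}$,
$i\in[a]$, $j\in[b]$. Let $\mathcal P$ be the set of integer polynomials that have
degree less than $t$ in each variable and coefficients in $\{0,\dots,h-1\}$. Then
$|\mathcal P|=h^{t^s}\geq d$. Let $f({\bm C})\in\F_d$ be the value of $f$ at
$T_{ij}=C_{ij}$, and put $\mathcal P({\bm C})=\{f({\bm C}):f\in\mathcal P\}$.

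Let $\kappa({\bm C})$ be the probability that $f({\bm C})=g({\bm C})$ for independent
uniform $f,g\in\mathcal P$. Since $h\leq p$, distinct members of $\mathcal P$ remain
distinct modulo $p$. Their difference has degree at most $s(t-1)$. For uniform
${\bm C}$, the Schwartz--Zippel lemma therefore gives
\[
\mathbb E\,\kappa({\bm C})\leq\frac1{|\mathcal P|}+\frac{s(t-1)}d\leq\frac{st}d.
\]
Define $\mathcal G=\{{\bm C}:\kappa({\bm C})\leq st\,d^{\eta-1}\}$. By Markov's
inequality its density is at least $1-d^{-\eta}$. For ${\bm C}\in\mathcal G$, the
Cauchy--Schwarz inequality gives $|\mathcal P({\bm C})|\geq1/\kappa({\bm C})$, so
$\mathcal P({\bm C})$ has density at least $\sigma=d^{-\eta}/(st)$ in $\F_d$.

Take $\tau=\lceil\sigma^{-1}\ln d\rceil$ independent uniform translates of
$\mathcal P({\bm C})$. The expected number of field elements left uncovered is at most
$d(1-\sigma)^\tau<1$. Hence there is a set $\Theta_{\bm C}$ with
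\[
|\Theta_{\bm C}|\leq\tau,\qquad\Theta_{\bm C}+\mathcal P({\bm C})=\F_d.
\]
By \eqref{eq:par}, $\log_d\tau\leq\eta+O(\log(2\log d)/\log d)=O(\eta)$.

Given ${\bm C},{\bm C}'\in\mathcal G$, each transmitter writes her two symbols as
\begin{equation}\label{eq:lift}
\begin{aligned}
x_i&=\theta_i+f_i({\bm C}),&\qquad y_j&=\phi_j+g_j({\bm C}),\\
x_i'&=\theta_i'+f_i'({\bm C}'),&y_j'&=\phi_j'+g_j'({\bm C}'),
\end{aligned}
\end{equation}
with polynomials in $\mathcal P$, unprimed offsets in $\Theta_{\bm C}$, and primed
offsets in $\Theta_{{\bm C}'}$. She sends her two offsets as a basis state of a system
of dimension $\tau^2$.

{\bf Step 3: One box for all coefficient values.} Identify a polynomial of degree at
most $t$ in each variable with its coefficient vector modulo $q$, indexed by exponents
in $\mathbb Z_{t+1}^s$. Let ${\bm S}_{ij}$ be the permutation matrix that cyclically
increases the exponent of $T_{ij}$ by one. On $\mathcal P$ no wrap-around occurs, so
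${\bm S}_{ij}f=T_{ij}f$. Let ${\bm\Pi}$ be the permutation matrix that negates all
exponents modulo $t+1$. Since ${\bm S}_{ij}^\top={\bm S}_{ij}^{-1}$,
\begin{equation}\label{eq:flip}
{\bm S}_{ij}^\top{\bm\Pi}={\bm\Pi}{\bm S}_{ij}.
\end{equation}
Let ${\bm S}$ be the $a\times b$ block matrix with blocks ${\bm S}_{ij}$. The matrices
${\bm G}=[{\bm I},{\bm S}]$ and ${\bm H}=[-{\bm S}^\top,{\bm I}]$ satisfy
${\bm G}{\bm H}^\top={\bm 0}$. Use the box over $\F_q$ given by Lemma~\ref{lem:css},
with each transmitter owning one block of $(t+1)^s$ systems. The $X$ inputs are $f_i$
and $g_j$, and the $Z$ inputs are ${\bm\Pi}f_i'$ and ${\bm\Pi}g_j'$. By
\eqref{eq:flip}, the outputs are the coefficient vectors $u_i$ and ${\bm\Pi}u_j'$,
modulo $q$, of
\[
u_i=f_i+\sum_jT_{ij}g_j,\qquad u_j'=g_j'-\sum_iT_{ij}f_i'.
\]

{\bf Step 4: Decoding.} In case (i), Bob now knows $u_i$ and $u_j'$ modulo $p$. In
case (ii), the coefficients of $u_i$ lie in $[0,(b+1)(h-1)]$ and those of $u_j'$ lie
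in $[-a(h-1),h-1]$. Each interval contains fewer than $q$ integers, so Bob knows the
polynomials exactly. In either case he can evaluate them over $\F_d$. He evaluates
$u_i$ at ${\bm C}$ and $u_j'$ at ${\bm C}'$. By \eqref{eq:lift},
\begin{align*}
u_i({\bm C})+\theta_i+\sum_jC_{ij}\phi_j&=({\bm x}+{\bm C}{\bm y})_i,\\
u_j'({\bm C}')+\phi_j'-\sum_iC'_{ij}\theta_i'&=({\bm y}'-{\bm C}'^\top{\bm x}')_j.
\end{align*}
These identities hold for all data. Each transmitter has sent a system of dimension
$q^{(t+1)^s}\tau^2$, which amounts to $1+O(\eta)$ qudits.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:all}}
Take $a=r$ and $b=\tilde n-r\geq r$, so that $ab$ is the number $s$ in the theorem.
Regard each column of $\tilde{\bm V}$ as one transmitter in Lemma~\ref{lem:dec}, played
by the Alice who owns that column. Split the two data instances as
$W=({\bm x},{\bm y})$ and $W'=({\bm x}',{\bm y}')$, after the first $a$ coordinates.

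For the first instance, write $\tilde{\bm V}=[{\bm U}_1,{\bm U}_2]$ with ${\bm U}_1$ of
size $a\times a$. If ${\bm U}_1$ is invertible, then
\[
\tilde{\bm V}W={\bm U}_1({\bm x}+{\bm C}{\bm y}),\qquad
{\bm C}={\bm U}_1^{-1}{\bm U}_2.
\]
For the second instance, append $b-r$ independent uniform rows to $\tilde{\bm V}$. This
gives a uniform matrix $[{\bm U}_1',{\bm U}_2']$ with ${\bm U}_2'$ of size $b\times b$.
If ${\bm U}_2'$ is invertible, then $\tilde{\bm V}W'$ consists of the first $r$ entries
of
\[
{\bm U}_2'({\bm y}'-{\bm C}'^\top{\bm x}'),\qquad
{\bm C}'^\top=-({\bm U}_2')^{-1}{\bm U}_1'.
\]
Each of ${\bm C}$ and ${\bm C}'$ is uniform, conditional on its own invertibility
event. They are dependent, but a union bound does not need independence: both exist
and lie in $\mathcal G$ except with probability at most
$\tilde n/d+2d^{-\eta}=O(d^{-\eta})$.

On this event, Lemma~\ref{lem:dec} delivers both instances, and
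$\Delta_k\leq\tilde m_k(1+O(\eta))/2$ for every $k$. By Section~\ref{sec:std}, this
proves Theorem~\ref{thm:all}.\qed

\section{Conclusion}
For generic functions over large fields, the LC-QMAC has the same asymptotic answer for
every number of transmitters, namely the cut-set region. Linear precoding reaches this
region up to $K=4$ and can fall short from $K=5$ on. The SSO condition is thus a real
obstacle for linear schemes, but one that can be avoided by changing how the data are
represented.

Three problems remain open. The first is the region of every individual function for
$K\geq4$, including whether linear schemes are optimal for all functions when $K=4$.
The second is the true rate of convergence in Theorem~\ref{thm:all}; our rate is very
slow, as is usual for asymptotic alignment. The third is whether nonlinear schemes help
over small prime fields such as $\F_2$.

\appendix
\section{A Witness for Four Transmitters}\label{app:witness}
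We prove Lemma~\ref{lem:wit}. Appending a zero column to a block of ${\bm V}^0$, and a
diagonal entry $1$ to the corresponding block of ${\bm P}^0$, preserves both required
properties. So we may assume $\tilde n=2r$. We build ${\bm V}^0$ as a direct sum of the
following pieces, each of which comes with an invertible symmetric solution of
${\bm V}{\bm P}{\bm V}^\top={\bm 0}$.
\begin{itemize}
\item A \emph{pair sum} is the row $[1,1]$, with its columns owned by two different
Alices, and ${\bm P}=\operatorname{diag}(1,-1)$.
\item A \emph{private row} is $[1,0]$, with both columns owned by one Alice, and
${\bm P}=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.
\item The block ${\bm R}_\lambda$ of \eqref{eq:R} has one column for each Alice, and
${\bm P}={\bm P}_\lambda$.
\end{itemize}
The direct sum of these solutions is the required ${\bm P}^0$. It remains to match the
dimensions and to check surjectivity.

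\medskip\noindent{\bf Case I: some $\tilde m_k\geq r$,} say $k=1$. Put
$\rho=\tilde m_2+\tilde m_3+\tilde m_4\leq r$. Take $\tilde m_k$ pair sums on $\{1,k\}$
for $k=2,3,4$, and $r-\rho$ private rows of Alice$_1$. There are $r$ rows, and
Alice$_1$ has $2r-\rho=\tilde m_1$ columns. Her block has rank $r$, so
$\Phi_{{\bm V}^0}$ is surjective.

\medskip\noindent{\bf Case II: all $\tilde m_k<r$.} For $k=2,3,4$, put
$\beta_k=\tilde m_1+\tilde m_k-r$. Then
\begin{equation}\label{eq:beta}
\beta_2+\beta_3+\beta_4=2\tilde m_1-r,\qquad
\beta_k-\sum_{l\in\{2,3,4\}\setminus\{k\}}\beta_l=2\tilde m_k-r.
\end{equation}
So the eight sums $\pm\beta_2\pm\beta_3\pm\beta_4$ are the numbers
$\pm(2\tilde m_k-r)$, $k\in[4]$. It follows that $\sum_k|\beta_k|$ is at most $r$ and
has the parity of $r$. Put $u=(r-\sum_k|\beta_k|)/2$.

For $k=2,3,4$, take $|\beta_k|$ pair sums, on $\{1,k\}$ if $\beta_k>0$ and on
$[4]\setminus\{1,k\}$ if $\beta_k<0$. Add $u$ blocks ${\bm R}_\lambda$ with distinct
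$\lambda\notin\{0,1\}$, which is possible since $u\leq d-2$. There are $r$ rows.
Alice$_1$ has $(r+\beta_2+\beta_3+\beta_4)/2$ columns, and Alice$_2$ has
$(r+\beta_2-\beta_3-\beta_4)/2$, with symmetric counts for the other two. By
\eqref{eq:beta}, Alice$_k$ has $\tilde m_k$ columns.

The image of $\Phi_{{\bm V}^0}$ is spanned by the matrices ${\bm v}{\bm v}^\top$ and
${\bm v}{\bm w}^\top+{\bm w}{\bm v}^\top$, where ${\bm v},{\bm w}$ are columns of the
same Alice. We check that these span each block of $\mathcal S_r$.
\begin{enumerate}
\item The diagonal block of a pair sum is $1\times1$ and is spanned. That of
${\bm R}_\lambda$ is spanned by ${\bm v}{\bm v}^\top$ for its first three columns.
\item Any two of the chosen pairs have an Alice in common, since we never use both a
pair and its complement. This spans the block between two pair sums.
\item Any two columns of ${\bm R}_\lambda$ are independent. This spans the block
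between ${\bm R}_\lambda$ and a pair sum.
\item Between ${\bm R}_\lambda$ and ${\bm R}_\mu$, the first three Alices contribute all
symmetric $2\times2$ matrices. The fourth contributes $[1,\lambda]^\top[1,\mu]$, which
is not symmetric because $\lambda\neq\mu$. Together they span all $2\times2$ matrices.
\end{enumerate}
Hence $\Phi_{{\bm V}^0}$ is surjective.\qed

\section{Optimal and Near-Optimal Schemes for Toy Example 2}\label{app:gap}
We prove Theorem~\ref{thm:gap}. Each sum $D_k+D_k'$ costs one qudit per instance, using
a $2$-sum box on two instances. So it suffices to treat $K=5$.

Let $q$ be a prime. Write elements of the ring $\mathbb Z[\mathrm i]/(q)$, where
$\mathrm i^2=-1$, as vectors in $\F_q^2$ of real and imaginary parts. Multiplication by
$\mathrm i$ has the matrix
${\bm J}=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Put
\[
{\bm G}=\begin{bmatrix}{\bm I}&{\bm 0}&{\bm I}&{\bm I}&{\bm I}\\
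{\bm 0}&{\bm I}&{\bm I}&-{\bm I}&{\bm J}\end{bmatrix},\qquad
{\bm H}=\begin{bmatrix}-{\bm I}&-{\bm I}&{\bm I}&{\bm 0}&{\bm 0}\\
-{\bm I}&{\bm I}&{\bm 0}&{\bm I}&{\bm 0}\\
-{\bm I}&{\bm J}&{\bm 0}&{\bm 0}&{\bm I}\end{bmatrix}.
\]
Five of the six blocks of ${\bm G}{\bm H}^\top$ have the form ${\bm I}-{\bm I}$, and
the sixth is ${\bm J}^\top+{\bm J}={\bm 0}$. Use Lemma~\ref{lem:css} with the $A_k$ as
$X$ inputs and the $B_k$ as $Z$ inputs. Bob obtains \eqref{eq:five} over
$\mathbb Z[\mathrm i]/(q)$, with $\mathrm i$ in place of $\alpha$, and each Alice sends
a system of dimension $q^2$.

(a) If $q\equiv3\pmod4$ and $d=q^2$, then $\mathrm i\mapsto\alpha$ is an isomorphism
from $\mathbb Z[\mathrm i]/(q)$ to $\F_d$. Each Alice sends exactly one qudit.

(b) If $d$ is prime, the homomorphism $\mathbb Z[\mathrm i]\to\F_d$ with
$\mathrm i\mapsto\alpha$ is onto. Its kernel is a principal ideal of index $d$, hence a
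square lattice of side $\sqrt d$. So every symbol has a preimage of modulus at most
$\sqrt{d/2}$, and the Alices enter these preimages modulo $q$. Each entry of
\eqref{eq:five}, computed over $\mathbb Z[\mathrm i]$, is a sum of at most four such
terms with unit coefficients. Its modulus is therefore at most $\sqrt{8d}$.

Choose a prime $q$ with $\sqrt{32d}<q\leq2\sqrt{32d}$. Bob recovers each entry exactly
from its residue modulo $q$ and maps it to $\F_d$. Since $q^2\leq128d$, each Alice sends
at most $1+7/\log d$ qudits, for a total of at most $5+35/\log d$. This is below
$5+1/6$ when $d>2^{210}$, and Theorem~\ref{thm:lin}(a) gives the final
assertion.\qed

\begin{thebibliography}{99}\small
\bibitem{YJ} Y. Yao and S. A. Jafar, ``On the capacity of vector linear computation
over a noiseless quantum multiple-access channel with entangled transmitters,''
\emph{IEEE Trans. Quantum Eng.}, vol. 6, 2025; arXiv:2407.01498.
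\bibitem{SH} S. Song and M. Hayashi, ``Capacity of quantum private information
retrieval with multiple servers,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 1, 2021.
\bibitem{YJsum} Y. Yao and S. A. Jafar, ``The capacity of classical summation over a
quantum MAC with arbitrarily distributed inputs and entanglements,'' \emph{IEEE Trans.
Inf. Theory}, vol. 70, no. 9, 2024.
\bibitem{Box} M. Allaix, Y. Lu, Y. Yao, T. Pllaha, C. Hollanti, and S. A. Jafar,
``$N$-sum box: An abstraction for linear computation over many-to-one quantum
networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 71, no. 2, 2025.
\bibitem{Hu} L. Hu, M. Nomeir, A. Aytekin, Y. Shi, S. Ulukus, and S. Guha,
``Entanglement-assisted coding for arbitrary linear computations over a quantum MAC,''
arXiv:2501.16296, 2025.
\bibitem{MR} R. Meng and A. Ramamoorthy, ``Precoding-based protocols for entanglement
assisted linear computation over a quantum many-to-one network,'' arXiv:2607.13756,
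2026.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of
freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory},
vol. 54, no. 8, 2008.
\bibitem{Mot} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani,
``Real interference alignment: Exploiting the potential of single antenna systems,''
\emph{IEEE Trans. Inf. Theory}, vol. 60, no. 8, 2014.
\bibitem{NW} U. Niesen and P. Whiting, ``The degrees of freedom of
compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 8, 2012.
\bibitem{KJ} S. R. Krishnamurthy and S. A. Jafar, ``On the capacity of the finite field
counterparts of wireless interference networks,'' arXiv:1304.7745, 2013.
\bibitem{YJgen} Y. Yao and S. A. Jafar, ``On the generic capacity of $K$-user symmetric
linear computation broadcast,'' arXiv:2209.07602, 2022.
\bibitem{Sun2} H. Sun, ``Capacity of generic symmetric distributed linear computation:
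The geometry of relations,'' arXiv:2611.09636, 2026.
\bibitem{Sun1} H. Sun, ``Capacity meets the four subspace problem: Distributed linear
computation and the cross-ratio,'' arXiv:2610.42023, 2026.
\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane,
``Quantum error correction via codes over GF(4),'' \emph{IEEE Trans. Inf. Theory},
vol. 44, no. 4, 1998.
\bibitem{Huber} K. Huber, ``Codes over Gaussian integers,'' \emph{IEEE Trans. Inf.
Theory}, vol. 40, no. 1, 1994.
\bibitem{EP} D. Eisenbud and S. Popescu, ``The projective geometry of the Gale
transform,'' \emph{J. Algebra}, vol. 230, 2000.
\bibitem{GP} I. M. Gelfand and V. A. Ponomarev, ``Problems of linear algebra and
classification of quadruples of subspaces in a finite-dimensional vector space,''
\emph{Colloq. Math. Soc. J\'anos Bolyai}, vol. 5, 1972.
\bibitem{Sch} J. T. Schwartz, ``Fast probabilistic algorithms for verification of
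polynomial identities,'' \emph{J. ACM}, vol. 27, no. 4, 1980.
\end{thebibliography}
\end{document}
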